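# Refined Kirby calculus for closed 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Habiro proved that two $\pm1$-framed, algebraically split links presenting the same integral homology sphere are related by stabilizations and band-slides. We determine the equivalence relation generated by these moves on all framed links in $S^3$. Two links with the same linking matrix are equivalent exactly when some homeomorphism of the surgered manifolds respects the homology classes of the meridians and the characteristic sublinks. Passing from handle-slides to band-slides costs at most four stabilizations. For the links considered by Habiro it costs one stabilization of each sign, and this is optimal. We also treat null-homologous links in other 3-manifolds.

## 1 Introduction

Framed links in $S^3$ present all closed, connected, oriented 3-manifolds [Li, Wa]. By Kirby's theorem [K1], any two presentations of one manifold are connected by stabilizations and handle-slides. A handle-slide usually changes the linking matrix, which is inconvenient when a construction works only for a prescribed matrix. One would therefore like a calculus which keeps the matrix fixed.

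Habiro [H] found such a calculus for integral homology spheres. A *band-slide* is a pair of algebraically cancelling handle-slides of one component over another. A framed link is *admissible* if its linking matrix is diagonal with entries $\pm1$. Habiro's theorem says that admissible links in $S^3$ with homeomorphic results of surgery are related by stabilizations and band-slides.

Fujiwara [F1, F2] extended this to diagonal presentations of manifolds with linking form $(\pm1/d)$, where $d$ is a power of an odd prime. A version for manifolds with torsion-free homology was announced without proof in [H, Theorem 7.4]. Habiro and Widmer [HW1, HW2] studied admissible links in other 3-manifolds.

In this paper we remove all restrictions on the linking matrix. Links are oriented and ordered unless we say otherwise, and homeomorphisms preserve orientation. Let $O^{p,q}$ be the unlink with $p$ components of framing $+1$ and $q$ of framing $-1$, and let $\sqcup$ denote split union. We write $L\sim_b L'$ if $L$ and $L'$ are related by band-slides and isotopies. They are *stably band-equivalent* if $L\sqcup O^{p,q}\sim_b L'\sqcup O^{p,q}$ for some $p,q$. Let $m_i$ be the meridian of the component $L_i$. Recall that the spin structures on $S^3_L$ correspond to the characteristic sublinks of $L$ [GS, §5.7].

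**Theorem 1.1.** *Let $L$ and $L'$ be framed links in $S^3$ with the same linking matrix $A$. They are stably band-equivalent if and only if there is a homeomorphism $h\colon S^3_L\to S^3_{L'}$ such that*

1. *$h_*[m_i]=[m_i']$ in $H_1(S^3_{L'};\mathbb Z)$ for all $i$;*
2. *$h$ carries the spin structure of some characteristic sublink of $L$ to that of the sublink of $L'$ with the same indices.*

*Given (1), condition (2) holds for one characteristic sublink if and only if it holds for all of them, and it is automatic if $\det A\ne0$.*

Both conditions are vacuous for admissible links, so Habiro's theorem is a special case. Section 7 deduces Fujiwara's theorems and the announced theorem, and shows that neither condition can be dropped.

In [H] the number of stabilizations spent on replacing handle-slides by band-slides grows with the number of components and with their unknotting numbers. We bound it by a constant. Put $I_{p,q}=I_p\oplus(-I_q)$.

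**Theorem 1.2.** *Let $L,L'\subset S^3$ have the same linking matrix $A$. Suppose they are related by handle-slides, orientation reversals and reorderings, and that the induced homeomorphism satisfies (1) and (2).*

- *(a) We have $L\sqcup O^{2,2}\sim_b L'\sqcup O^{2,2}$.*
- *(b) If $L$ is admissible, or if $A$ has $I_{1,1}$ as an orthogonal summand, then $L\sqcup O^{1,1}\sim_b L'\sqcup O^{1,1}$.*
- *(c) Part (b) is optimal. There is such a pair of admissible links for which $L\sqcup O^{0,q}$ and $L'\sqcup O^{0,q}$ are not related by band-slides for any $q$, even as unoriented, unordered links. The mirror pair has the same property for $O^{p,0}$.*

Now let $M$ be a compact, connected, oriented 3-manifold and $L\subset M$ a null-homologous link. Let $N$ be the normal subgroup of $G=\pi_1M$ generated by the components, and put $Q_L=N/[G,N]$. This abelian group is unchanged by Kirby moves, and each component has a class $[L_i]\in Q_L$.

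**Theorem 1.3.** *Let $L$ be an admissible link in $M$.*

- *(a) Suppose $Q_L$ is torsion-free, and let $L'$ have the same linking matrix as $L$. Then $L$ and $L'$ are stably band-equivalent if and only if they are related by Kirby moves and $[L_i]=[L_i']$ for all $i$.*
- *(b) Disregard orders and orientations. Then every admissible link related to $L$ by Kirby moves is related to $L$ by stabilizations and band-slides if and only if $Q_L=0$.*

The null-homotopic case $N=1$ is in [H, Proposition 6.1]. Equivalence under Kirby moves in $M$ is characterized in [FR, HW1]. Theorem 4.2 below extends part (a) to arbitrary linking matrices.

**Remark 1.4.** Habiro's Main Lemma reduces these theorems to realizing certain isometries of the linking form by sequences of moves from a link to itself. Our main step, Theorem 2.3, does this. Its geometric input is Wall's construction [W3] (see also [K2, Chapter X]), and its algebra adapts Eichler's transitivity argument [E] to odd and degenerate forms. For simply connected 4-manifolds with boundary, Saeki [S] (see also [OP]) realized the corresponding isometries by diffeomorphisms after an unspecified number of stabilizations. Ruberman and Strle [RS] needed only one copy of $S^2\times S^2$ for certain forms.

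**Remark 1.5.** We do not know whether $O^{1,1}$ suffices in Theorem 1.2(a) for every $A$; compare the question on arbitrary forms in [RS, §3]. In a general $M$, we do not classify links that are homologically essential or for which $Q_L$ has torsion.

The paper is organized as follows. Section 2 states the realization theorem, and Section 3 proves it. Sections 4, 5 and 6 prove Theorems 1.1, 1.2 and 1.3. Section 7 contains applications.

## 2 Definitions and the statement of the realization theorem

We fix $M$, and all links are framed and null-homologous. A *lattice* is a finitely generated free abelian group with an integral symmetric bilinear form, possibly degenerate. We write $x^2=x\cdot x$, and call $x$ *even* if $x^2$ is even. A sublattice is *primitive* if the quotient is torsion-free.

### 2.1 Sequences of elementary moves

Let $L$ have $n$ components and linking matrix $A$. Let $W_L$ be $M\times[0,1]$ with 2-handles attached along $L\times\{1\}$; it is a cobordism from $M$ to $M_L$.

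The cores form a basis $b_1,\dots,b_n$ of $\Lambda_L=H_2(W_L,M)$. We write its elements as row vectors and put $x\cdot y=xAy^t$. The cocores form the dual basis of $H_2(W_L,M_L)$, whose elements we write as columns.

An *elementary move* is a handle-slide, an orientation reversal of a component, or an exchange of two components. A *sequence* $S\colon L\to L'$ consists of elementary moves and isotopies. It induces a diffeomorphism $W_L\to W_{L'}$, which restricts to $h_S\colon M_L\to M_{L'}$.

In this way each component of $L'$ acquires a *class* in $\Lambda_L$. Let $T=\varphi(S)\in \mathrm{GL}(n;\mathbb Z)$ be the matrix whose rows are these classes. Then $L'$ has linking matrix $TAT^t$, and the induced map $H_2(W_L,M_L)\to H_2(W_{L'},M_{L'})$ is $\xi\mapsto T\xi$. Every element of $\mathrm{GL}(n;\mathbb Z)$ arises from some sequence starting at $L$. A band-slide has matrix $I$, and the converse is the following.

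**Theorem 2.1** (Habiro's Main Lemma [H, Theorem 2.1]). *If $S\colon L\to L'$ satisfies $\varphi(S)=I$, then $L\sim_b L'$.*

Let $\Gamma(L)$ be the group of isometries $x\mapsto x\varphi(S)$ of $\Lambda_L$, where $S$ runs over the sequences from $L$ to itself. If two sequences from $L$ end at the same link, then the isometry carrying the first resulting basis of $\Lambda_L$ to the second lies in $\Gamma(L)$. To see this, compose one sequence with the reverse of the other.

A *Kirby sequence* from $L$ to $L'$ is a sequence $S\colon L\sqcup O^{p,q}\to L'\sqcup O^{p',q'}$. We regard $h_S$ as a map $M_L\to M_{L'}$. Any series of Kirby moves can be put in this form by adding components first and deleting them last. If $L$ and $L'$ have the same linking matrix, then comparing sizes and signatures gives $(p,q)=(p',q')$.

### 2.2 Classes of components and meridians

The map $b_i\mapsto[L_i]$ defines a surjection $\Lambda_L\to Q_L$. Denote its kernel by $\Sigma_L$.

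Dually, let $N^*$ be the normal subgroup of $G^*=\pi_1M_L$ generated by the meridians, and put $Q_L^*=N^*/[G^*,N^*]$. Sending the $i$th cocore to $[m_i]$ defines a surjection $H_2(W_L,M_L)\to Q_L^*$. For $M=S^3$ we have
$$Q_L=0,\qquad \Sigma_L=\Lambda_L,\qquad Q_L^*=H_1(S^3_L).$$

**Lemma 2.2.** *The kernel of $H_2(W_L,M_L)\to Q_L^*$ is $\{Ax^t\mid x\in\Sigma_L\}$.*

*Proof.* The groups $N$ and $N^*$ are the kernels of the surjections $\pi_1M\to\pi_1W_L$ and $\pi_1M_L\to\pi_1W_L$. The homotopy sequences of the two pairs and the relative Hurewicz theorem give exact sequences
$$\pi_2W_L\to H_2(W_L,M)\to Q_L\to0,\qquad \pi_2W_L\to H_2(W_L,M_L)\to Q_L^*\to0 .$$
Since $L$ is null-homologous, an element of $H_2(W_L)$ with image $x$ in $H_2(W_L,M)$ has image $Ax^t$ in $H_2(W_L,M_L)$. ∎

Both surjections are natural under the diffeomorphisms induced by sequences.

For a spin structure $\sigma$ on $M_L$, let $c(\sigma)\in(\mathbb Z/2)^n$ be the row of values of the relative class $w_2(W_L,\sigma)$ on the cocores. By Wu's formula it is *characteristic*, that is, $c(\sigma)Ax^t\equiv x^2 \pmod 2$ for all $x$. For $M=S^3$ it records the characteristic sublink of $\sigma$. Naturality gives
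$$c(\sigma)=c(h_S\sigma)\,\varphi(S).\tag{2.1}$$

### 2.3 The statement

**Theorem 2.3** (Realization theorem). *Let $K=K^0\sqcup O^{1,1}$ be a link in $M$, and suppose that $\Sigma_{K^0}$ contains orthogonal vectors of squares $1$ and $-1$. Let $\tilde\Lambda$ be a unimodular lattice containing $\Lambda_K$, in which $\Sigma_K$ is primitive. If $g$ is an isometry of $\tilde\Lambda$ with $(g-1)\tilde\Lambda\subset\Sigma_K$, then the restriction of $g$ to $\Lambda_K$ belongs to $\Gamma(K)$.*

## 3 Proof of Theorem 2.3

### 3.1 Sliding a Hopf link

In this subsection $K=K^0\sqcup O^{1,1}$, with $K^0$ arbitrary. Let $\varepsilon$ and $\eta$ be the classes of the components of $O^{1,1}$, with $\varepsilon^2=1$ and $\eta^2=-1$. Put $f=\varepsilon+\eta$. Let $H_k$ be the Hopf link with framings $0,k$ and linking number $1$.

**Lemma 3.1.** *Let $x\in\Sigma_{K^0}$, $j\in\mathbb Z$ and $k=1+x^2+2j$. There is a sequence $K\to K^0\sqcup H_k$ under which the components of $H_k$ have classes $f$ and $\varepsilon+x+jf$, and the $i$th component of $K^0$ has class $b_i-(b_i\cdot x)f$.*

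*Proof.* One slide turns $O^{1,1}$ into $H_1$. This consists of a component $C$ of class $\varepsilon$ and a $0$-framed meridian $C_0$ of $C$, of class $f$.

Write $x=\sum x_ib_i$. The product of the elements $(K^0_i)^{x_i}$ lies in $[G,N]$. Every element of $[G,N]$ is a product of conjugates of the $(K^0_i)^{\pm1}$ in which each component has total exponent zero. Hence some product of such conjugates, with total exponents $x_i$, is trivial in $G$.

Slide $C$ over the components of $K^0$ along bands which realize these conjugates and avoid the small disc bounded by $C_0$. Now $C$ has class $\varepsilon+x$ and is null-homotopic in $M$, and $C_0$ is still its meridian.

Slides over $C_0$ can change any crossing of $C$ with itself or with $K^0$, and can change the framing of $C$ by $\pm2$ [GS, §5.1]. They do not change the framed isotopy type of the sublink $K^0$, since $C_0$ is $0$-framed and bounds a disc disjoint from $K^0$. By following a null-homotopy of $C$, we therefore reach the split union of $K^0$ and a Hopf link. We then adjust the framing so that $C$ has class $\varepsilon+x+jf$, whose square is $k$.

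The $i$th component of $K^0$ has class $b_i+a_if$ for some integer $a_i$. This class is orthogonal to that of $C$, so $a_i=-b_i\cdot x$. ∎

For an even vector $x$ orthogonal to $f$, the *Eichler transvection* is the isometry
$$E_x(v)=v+(v\cdot f)x-(v\cdot x)f-\tfrac12x^2(v\cdot f)f .$$
It depends only on $x$ modulo $\mathbb Zf$.

**Lemma 3.2.**

1. *If $x\in\Sigma_K$ is even and orthogonal to $f$, then $E_x\in\Gamma(K)$.*
2. *Let $y_1,\dots,y_r\in\Sigma_{K^0}$ be pairwise orthogonal vectors of squares $\pm1$. Every signed permutation of $\varepsilon,\eta,y_1,\dots,y_r$ which preserves squares, extended by the identity on the orthogonal complement, belongs to $\Gamma(K)$.*

*Proof.* (1) Subtracting a multiple of $f$, we may assume $x\in\Sigma_{K^0}$. Apply Lemma 3.1 with the pair $(0,0)$ and with the pair $(x,-x^2/2)$. Both sequences end at $K^0\sqcup H_1$, and $E_x$ carries the first basis to the second.

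(2) Reversing a trivial component realizes $\varepsilon\mapsto-\varepsilon$ and $\eta\mapsto-\eta$.

Let $y=y_i$. Apply Lemma 3.1 with $(x,j)=(y,-1)$ if $y^2=1$, and with $(x,j)=(y,0)$ if $y^2=-1$. We reach $K^0\sqcup H_0$, where the components of $H_0$ have classes $f$ and $f'$. Here $f'=y-\eta$ in the first case and $f'=\varepsilon+y$ in the second.

Exchanging the components of $H_0$, or reversing both, does not change its isotopy class. So $\Gamma(K)$ contains the reflections in $f\pm f'$. In the first case $f+f'=\varepsilon+y$, and the reflection exchanges $\varepsilon$ and $-y$. In the second case $f-f'=\eta-y$, and the reflection exchanges $\eta$ and $y$. These maps generate all the signed permutations in question. ∎

### 3.2 The sublattice $U$

We now assume the hypotheses of Theorem 2.3. Choose orthogonal vectors $y_\pm\in\Sigma_{K^0}$ of squares $\pm1$, and put
$$U=\langle \varepsilon,y_+,\eta,y_-\rangle\cong I_{2,2}.$$
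Isometries of $U$ are extended by the identity on $U^\perp$. A vector $u\in U$ is *characteristic* if $u\cdot z\equiv z^2 \pmod 2$ for all $z\in U$, and *ordinary* otherwise. We use two results of Wall.

- **(W1)** $\operatorname{Aut}(U)$ is transitive on the primitive vectors of given square and given type, characteristic or ordinary [W1, Theorem 4].
- **(W2)** In an orthogonal basis with Gram matrix $I_{2,2}$, the group $\operatorname{Aut}(U)$ is generated by the signed permutations preserving squares and the matrix $D$ with rows $(1,1,-1,0)$, $(-1,1,0,1)$, $(-1,0,1,1)$, $(0,1,-1,1)$. See [W2, 1.8] and [H, Lemma 4.3].

In the basis $(y_+,\varepsilon,-\eta,y_-)$, the matrix $D$ is the transvection $E_{y_--y_+}$. Hence Lemma 3.2 gives
$$\operatorname{Aut}(U)\subset\Gamma(K).\tag{3.1}$$

Put
$$e=\varepsilon+y_-,\qquad \alpha=y_+,\qquad \beta=\varepsilon+\eta+y_-.$$
Then $U$ is the orthogonal sum of $\langle e,f\rangle$, $\langle\alpha\rangle$ and $\langle\beta\rangle$, with $e^2=f^2=0$, $e\cdot f=1$, $\alpha^2=1$ and $\beta^2=-1$.

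Characteristic vectors of $U$ have square divisible by $8$. So by (W1), every primitive vector of $U$ is equivalent to one of
$$e+jf,\qquad e+jf+\alpha,\qquad 2e+2jf+\alpha+\beta\qquad(j\in\mathbb Z).\tag{3.2}$$
The first two are ordinary and the last is characteristic.

### 3.3 Transitivity

Let $P$ be a primitive sublattice of $\tilde\Lambda$ containing $U$. Then $P=U\oplus P^1$, where $P^1=P\cap U^\perp$.

Let $\mathcal G(P)$ be the set of isometries $g$ of $\tilde\Lambda$ with $(g-1)\tilde\Lambda\subset P$. Since $\tilde\Lambda$ is unimodular, $P^{\perp\perp}=P$. The identity $(gv-v)\cdot w=v\cdot(g^{-1}w-w)$ then shows that $\mathcal G(P)$ is the pointwise stabilizer of $P^\perp$. In particular it is a group, and it preserves $P$.

Let $\mathcal E(P)\subset\mathcal G(P)$ be the subgroup generated by $\operatorname{Aut}(U)$ and the $E_x$ with $x\in P\cap f^\perp$ even.

Call $v\in\tilde\Lambda$ *good* if $v\cdot z=1$ for some even $z\in P$. The group $\mathcal G(P)$ preserves this property.

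**Lemma 3.3.** *If $v$ is good, then its $\mathcal E(P)$-orbit contains a vector $v'$ with $v'\cdot f=1$.*

*Proof.* Write the $U$-component of $v$ as $du$, with $u$ primitive and $d\ge0$. Thus $v\cdot U=d\mathbb Z$. Applying $\operatorname{Aut}(U)$, we may assume that $u$ is in the list (3.2). Then $v\cdot f$ and $v\cdot\alpha$ already generate $d\mathbb Z$.

For $y\in P^1$, the vector $\hat y=y+y^2\alpha$ is even and orthogonal to $e$ and $f$. The vector $v'=E_{\hat y}v$ satisfies
$$\begin{aligned}
v'\cdot f&=v\cdot f, & v'\cdot\alpha&=v\cdot\alpha+y^2(v\cdot f),\\
v'\cdot\beta&=v\cdot\beta, & v'\cdot e&=v\cdot e-v\cdot\hat y-\tfrac12\hat y^2(v\cdot f).
\end{aligned}\tag{3.3}$$
It follows that $v'\cdot U=d\mathbb Z+(v\cdot y)\mathbb Z$.

Since $v\cdot P=\mathbb Z$, a suitable $y$ makes this ideal strictly larger unless $d=1$. After finitely many repetitions we may therefore assume that $d=1$, with $u$ again in the list (3.2). If $u$ is ordinary, then $v\cdot f=1$ and we are done.

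Suppose that $u$ is characteristic. Then $v\cdot f=2$, $v\cdot\alpha=1$, and $v\cdot e$ is even. Choose an even vector $y+z$, with $y\in P^1$ and $z\in U$, such that $v\cdot(y+z)=1$. Modulo $2$ we have $v\cdot z\equiv z^2\equiv y^2$. Hence
$$v\cdot\hat y=v\cdot y+y^2\equiv v\cdot y+v\cdot z=1 \pmod 2.$$
By (3.3), $v'\cdot e$ is odd. So the $U$-component of $v'$ is ordinary. It is also primitive, since $v'\cdot U=\mathbb Z$. This is the previous case. ∎

**Lemma 3.4.** *Two good vectors $v,w$ with $v^2=w^2$ and $w-v\in P$ lie in the same $\mathcal E(P)$-orbit.*

*Proof.* The group $\mathcal E(P)$ acts trivially modulo $P$. So by Lemma 3.3 we may assume $v\cdot f=w\cdot f=1$.

The vector $x=w-v\in P$ is orthogonal to $f$. It is even, because $x^2=2v^2-2v\cdot w$. We have $E_xv=w+af$ for some integer $a$. Comparing squares gives $v^2=w^2+2a$, so $a=0$. ∎

### 3.4 Proof of Theorem 2.3

We show that $\mathcal G(P)=\mathcal E(P)$, by induction on the rank of $P$. If $P=U$, both groups equal $\operatorname{Aut}(U)$.

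Otherwise, choose a basis $x_1,\dots,x_r$ of $P^1$, and put $P'=U\oplus\langle x_1,\dots,x_{r-1}\rangle$. Since $P$ is primitive and $\tilde\Lambda$ is unimodular, there is $w\in(P')^\perp$ with $w\cdot x_r=1$. Then
$$(P')^\perp=P^\perp+\mathbb Zw .$$
The vector $w$ is good for $P$, since it pairs to $1$ with the even vector $x_r+x_r^2\alpha$.

Let $g\in\mathcal G(P)$. Then $gw$ is good, has the same square as $w$, and is congruent to $w$ modulo $P$. Lemma 3.4 gives $g'\in\mathcal E(P)$ with $g'gw=w$. Thus $g'g$ fixes $(P')^\perp$ pointwise, and so
$$g'g\in\mathcal G(P')=\mathcal E(P')\subset\mathcal E(P).$$
Hence $g\in\mathcal E(P)$, which completes the induction.

Now take $P=\Sigma_K$. By (3.1) and Lemma 3.2(1), every generator of $\mathcal E(\Sigma_K)$ restricts to an element of $\Gamma(K)$. This proves the theorem. ∎

## 4 Proof of Theorem 1.1

### 4.1 Extending an isometry

Let $\Lambda=\mathbb Z^n$ carry the form of a symmetric matrix $A$. Let $\tilde\Lambda=\mathbb Z^n\oplus\mathbb Z^n$ be the unimodular lattice with Gram matrix $\left(\begin{smallmatrix}A&I\\ I&0\end{smallmatrix}\right)$. It contains $\Lambda$ primitively as its first summand.

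Let $\Sigma\subset\Lambda$ be primitive. A *$\Sigma$-matrix* is an $n\times n$ matrix whose rows and transposed columns lie in $\Sigma$. Equivalently, it is a sum of matrices $v^tw$ with $v,w\in\Sigma$.

For $\Sigma=\Lambda$, the next lemma is essentially the algebra of variations in [S]; see also [OP].

**Lemma 4.1.** *Let $T\in\mathrm{GL}(n;\mathbb Z)$ satisfy $TAT^t=A$. Suppose that the rows of $T-I$ lie in $\Sigma$, and that its columns have the form $Ax^t$ with $x\in\Sigma$.*

1. *There is a symmetric $\Sigma$-matrix $F$ with $AFA=0$ such that $cT-c\equiv(F_{11},\dots,F_{nn})\pmod 2$ for every characteristic $c$.*
2. *If $cT\equiv c \pmod 2$ for some characteristic $c$, then $x\mapsto xT^{-1}$ extends to an isometry $g$ of $\tilde\Lambda$ with $(g-1)\tilde\Lambda\subset\Sigma$.*

*Proof.* (1) Write $T=I+A\Delta$, where the transposed columns of $\Delta$ lie in $\Sigma$. Let $x\mapsto x\Pi$ be a projection of $\Lambda$ onto $\Sigma$. Since $(T-I)\Pi=T-I$, we may replace $\Delta$ by $\Delta\Pi$. So we may assume that $\Delta$ is a $\Sigma$-matrix. Put
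$$F=\Delta+\Delta^t+\Delta^tA\Delta .$$
Using $TA=A(T^t)^{-1}$, we obtain
$$A+AFA=(I+A\Delta^t)\,TA=(I+A\Delta^t)A(T^t)^{-1}=AT^t(T^t)^{-1}=A .$$
Thus $AFA=0$. If $\delta_j$ is the $j$th column of $\Delta$, then
$$(cT-c)_j=cA\delta_j\equiv\delta_j^tA\delta_j\equiv F_{jj}\pmod 2.$$

(2) By (1), $F$ has even diagonal. Choose a basis $v_1,\dots,v_s$ of $\Sigma$ whose first $r$ members span $\{v\in\Sigma\mid vA=0\}$, and write $F=\sum a_{ij}v_i^tv_j$.

The $v_i$ extend to a basis of $\Lambda$, so every $a_{ii}$ is even. The rows $v_jA$ with $j>r$ are linearly independent, so $AFA=0$ gives $a_{ij}=0$ for $i,j>r$. Hence
$$Z=\sum_{i\le r}\Big(\tfrac12a_{ii}\,v_i^tv_i+\sum_{j>i}a_{ij}\,v_i^tv_j\Big)$$
is a $\Sigma$-matrix with $AZ=0$ and $Z+Z^t=F$.

Replacing $\Delta$ by $\Delta-Z$ leaves $T$ unchanged and makes $F=0$. Let $g$ be right multiplication by
$$\begin{pmatrix}T^{-1}&0\\ \Delta^t&I\end{pmatrix}.$$
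The equations $TAT^t=A$, $T=I+A\Delta$ and $F=0$ say exactly that $g$ is an isometry. The rows of $T^{-1}-I=-T^{-1}(T-I)$ and of $\Delta^t$ lie in $\Sigma$, so $(g-1)\tilde\Lambda\subset\Sigma$. ∎

### 4.2 A general form of the theorem

**Theorem 4.2.** *Let $L,L'$ be null-homologous links in $M$ with the same linking matrix, and suppose that $Q_L$ is torsion-free. They are stably band-equivalent if and only if there is a Kirby sequence $S$ from $L$ to $L'$ such that*

- *(i) $[L_i]=[L_i']$ in $Q_L=Q_{L'}$ for all $i$;*
- *(ii) $h_S$ sends $[m_i]\in Q_L^*$ to $[m_i']\in Q_{L'}^*$ for all $i$;*
- *(iii) $c(h_S\sigma)=c(\sigma)$ for some spin structure $\sigma$ on $M_L$.*

*If such an $S$ uses no stabilization, then $L\sqcup O^{2,2}\sim_bL'\sqcup O^{2,2}$. If in addition $\Sigma_L$ contains orthogonal vectors of squares $1$ and $-1$, then $L\sqcup O^{1,1}\sim_bL'\sqcup O^{1,1}$.*

*Proof.* A sequence of band-slides has matrix $I$, so it satisfies (i)–(iii) by naturality.

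For the converse, note that a trivial $\pm1$-framed component has class $0$ in $Q$, its meridian has class $0$ in $Q^*$, and its entry in $c(\sigma)$ is $1$. So (i)–(iii) persist under stabilization. It therefore suffices to prove the last two assertions.

Put $K=L\sqcup O^{2,2}$, or $K=L\sqcup O^{1,1}$ in the last case, and define $K'$ likewise. Then $K$ has the form required in Theorem 2.3. Extend $S$ to a sequence $K\to K'$. Let $T$ be its matrix, and let $A$ be the linking matrix of $K$.

The sublattice $\Sigma=\Sigma_K$ is primitive, because $Q_L$ is torsion-free. The three conditions translate as follows.

- By (i), the rows of $T-I$ lie in $\Sigma$, and $\Sigma_{K'}=\Sigma$ as subsets of the space of rows.
- By (ii) and Lemma 2.2, the columns of $T-I$ have the form $Ax^t$ with $x\in\Sigma$.
- By (iii) and (2.1), $T$ fixes a characteristic vector modulo $2$.

Lemma 4.1 and Theorem 2.3 now give a sequence $S'\colon K\to K$ with $\varphi(S')=T^{-1}$. Following $S'$ by $S$ gives a sequence $K\to K'$ with matrix $I$. By Theorem 2.1, $K\sim_bK'$. ∎

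### 4.3 Proof of Theorem 1.1

We use Kirby's theorem in its strong form [K1], [GS, Theorem 5.3.6]: every homeomorphism $S^3_L\to S^3_{L'}$ is isotopic to $h_S$ for some Kirby sequence $S$.

For $M=S^3$, condition (i) of Theorem 4.2 is vacuous, while (ii) and (iii) are conditions (1) and (2) of Theorem 1.1. This proves the equivalence.

Now assume (1), and apply Lemma 4.1(1) to $\varphi(S)$. Together with (2.1) it gives
$$c(\sigma)-c(h\sigma)\equiv(F_{11},F_{22},\dots)\pmod 2.\tag{4.1}$$
The right side does not depend on $\sigma$. If the linking matrix $A$ is nondegenerate, then $AFA=0$ forces $F=0$. This proves the last sentence of the theorem. ∎

## 5 Proof of Theorem 1.2

Part (a) is contained in Theorem 4.2. So is part (b) when $A$ has $I_{1,1}$ as a summand.

In the remaining case of (b) we have $A=\pm I_n$. The matrix $T$ of the given sequence is then a signed permutation matrix. Lemma 3.2(2) shows that $T^{-1}\oplus I_2\in\Gamma(L\sqcup O^{1,1})$, and Theorem 2.1 finishes the proof as before.

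The same proof applies to null-homotopic admissible links in any $M$. Thus one may take $p'=p+1$ and $q'=q+1$ in [H, Theorem 4.1].

We now prove (c). For a link $K\subset S^3$, let $X_K$ be $B^4$ with 2-handles attached along $K$. Let $J$ be the positive $(2,5)$ torus knot with framing $+1$, and put $L=J\sqcup O^{0,2}$. The vectors
$$b_1'=3b_1-2b_2-2b_3,\qquad b_2'=2b_1-b_2-2b_3,\qquad b_3'=2b_1-2b_2-b_3$$
form a basis of $\Lambda_L$ with Gram matrix $I_{1,2}$. Hence some sequence takes $L$ to an admissible link $L'$ whose components have these classes.

Suppose that $L\sqcup O^{0,q}$ and $L'\sqcup O^{0,q}$ are related by band-slides, as unoriented, unordered links. Each has exactly one $+1$-framed component. The induced diffeomorphism of 4-manifolds matches the classes of these two components up to sign.

Since $J$ has genus $2$, the class $b_1$ is represented by a smooth surface of genus $2$. It follows that $b_1'$ is also represented by a smooth surface $R$ of genus $2$ in
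$$X_{L\sqcup O^{0,q}}=X_J\,\#\,(q+2)\overline{\mathbb{CP}}{}^2 .$$

The knot $J$ has a Legendrian representative with Thurston–Bennequin number $2$, so $X_J$ is a Stein domain [GS, Chapter 11]. By Lisca and Matić [LM], it embeds in a closed Kähler surface $Z$ with $b_2^+>1$.

The canonical class of $Z$ is a Seiberg–Witten basic class. By the blow-up formula, adding the exceptional classes with arbitrary signs gives basic classes of $Z\#(q+2)\overline{\mathbb{CP}}{}^2$. Since $b_2$ and $b_3$ are exceptional classes, one of these basic classes, say $k$, satisfies $|k\cdot R|\ge4$. The adjunction inequality for surfaces of nonnegative square now gives
$$2=2\operatorname{genus}(R)-2\ \ge\ R\cdot R+|k\cdot R|\ \ge\ 5,$$
a contradiction. (See [GS, §2.4] for these three facts of Seiberg–Witten theory.) Taking mirror images proves the assertion about $O^{p,0}$. ∎

## 6 Proof of Theorem 1.3

(a) Band-slides preserve the classes $[L_i]$, so the conditions are necessary.

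Conversely, after stabilizing we have a sequence $S\colon K\to K'$, where $K=L\sqcup O^{p,q}$, $K'=L'\sqcup O^{p,q}$ and $p,q\ge2$. Since $[K_i]=[K_i']$ for all $i$, the rows of $\varphi(S)-I$ lie in $\Sigma_K$. The lattice $\Lambda_K$ is unimodular, and $\Sigma_K$ is primitive in it. Theorem 2.3, with $\tilde\Lambda=\Lambda_K$, gives $\varphi(S)\in\Gamma(K)$. As in Section 4.2, Theorem 2.1 yields $K\sim_bK'$.

(b) Suppose $Q_L=0$, and let $L'$ be an admissible link related to $L$ by Kirby moves. After stabilization and reordering, the two links have the same linking matrix, and (a) applies.

Suppose $Q_L\neq0$, say $[L_1]\ne0$. The number of components with nonzero class in $Q_L$ is invariant under stabilizations and band-slides.

Let $K=L\sqcup O^{2,1}$, where the new components have classes $\varepsilon,\varepsilon',\eta$. The vector $x=b_1+\varepsilon'$ is even and orthogonal to $f=\varepsilon+\eta$. Choose a sequence $K\to K'$ whose matrix is that of the isometry $E_x$. Then $K'$ is admissible.

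The first components of $K'$ have the same classes in $Q_L$ as those of $L$. The components of classes $E_x\varepsilon$ and $E_x\eta$ represent $[L_1]$ and $-[L_1]$. So $K'$ has two more components with nonzero class than $L$, and it is not related to $L$ by stabilizations and band-slides. ∎

## 7 Applications

### 7.1 Links with a prescribed linking matrix

Fix a symmetric integer matrix $A=A_1\oplus0_r$ of size $n$, with $\det A_1\ne0$. Put
$$G_A=\mathbb Z^n/A\mathbb Z^n=G_{A_1}\oplus\mathbb Z^r .$$
The torsion subgroup $G_{A_1}$ carries the linking pairing presented by $A_1$.

A *link of type $A$* is a link in $S^3$ with linking matrix $A\oplus I_{p,q}$ for some $p,q$. Only its first $n$ components are ordered and oriented, and stabilizations add or delete the others. The components belonging to the block $0_r$ are called *degenerate*. Every closed, connected, oriented 3-manifold is presented by a link of type $A$ for some $A$.

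An *$A$-marking* of such a manifold $Y$ consists of two pieces of data:

- an isomorphism $\psi\colon G_A\to H_1(Y)$ preserving the linking pairings on torsion;
- a spin structure, taken modulo those classes in $H^1(Y;\mathbb Z/2)$ which vanish on $\psi(\mathbb Z^r)$.

A link of type $A$ marks its result of surgery. The meridians define $\psi$, and the spin structures are those whose characteristic sublink contains no degenerate component.

**Corollary 7.1.** *Surgery induces a bijection from the links of type $A$, modulo stabilizations and band-slides, to the homeomorphism classes of $A$-marked 3-manifolds.*

For $r=0$ a marking is just $\psi$, so this is a refined calculus for all rational homology spheres. For $A=0_r$ it is the statement announced in [H, Theorem 7.4].

We need a classical fact (compare [KP, D]), and include a proof in the form we use.

**Lemma 7.2.** *Let $\Lambda_1,\Lambda_2$ be nondegenerate lattices, with duals $\Lambda_i^\#\subset\Lambda_i\otimes\mathbb Q$. Every isometry $\psi\colon\Lambda_1^\#/\Lambda_1\to\Lambda_2^\#/\Lambda_2$ is induced by an isometry $\Lambda_1\oplus I_{p,q}\cong\Lambda_2\oplus I_{p',q'}$, for some $p,q,p',q'$.*

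*Proof.* Let
$$V=\{(a,b)\in\Lambda_1^\#\oplus\Lambda_2^\#\mid\psi[a]=[b]\},$$
with the form $a\cdot a'-b\cdot b'$. This lattice is integral, and an index count shows that it is unimodular.

In $V\oplus\Lambda_2$, the sublattice $C=\{(0,b,b)\mid b\in\Lambda_2\}$ is totally isotropic, and the map $V\to\operatorname{Hom}(C,\mathbb Z)$ is onto. Adjoining a dual basis to $C$ gives a unimodular sublattice $V'$. Its orthogonal complement is isometric to $C^\perp/C\cong\Lambda_1$. Thus
$$V\oplus\Lambda_2\cong V'\oplus\Lambda_1 .$$
For $(a,b)\in V$, the dual vector $(a,b,b)$ represents $[b]$ on the left and $[a]$ on the right. So this isometry induces $\psi$. Finally, adding $I_{1,1}$ makes $V$ and $V'$ odd and indefinite, hence diagonalizable. ∎

*Proof of Corollary 7.1.* The moves preserve the marked manifold, so the map is well defined.

For injectivity, let $h$ preserve the markings of two links, and stabilize them so that their linking matrices agree. Condition (1) of Theorem 1.1 holds. In (4.1), the entries belonging to nondegenerate components vanish, because $AFA=0$ and the linking matrix is block diagonal. The remaining entries vanish because $h$ preserves the markings. So condition (2) holds, and Theorem 1.1 applies.

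For surjectivity, present a given marked manifold by a link with linking matrix $B_1\oplus0_r$, where $\det B_1\neq0$. We correct its marking in three steps.

1. By Lemma 7.2, stabilizations and elementary moves on the nondegenerate components produce a link of type $A$ whose marking agrees with $\psi$ on torsion.
2. Elementary moves among the degenerate components, and slides of the components of $A_1$ over them, preserve the linking matrix. They realize every automorphism of $G_A$ that is the identity on torsion. So we can match $\psi$.
3. Add a trivial $+1$-framed component and slide it over the $j$th degenerate component. This preserves $\psi$. By (2.1), it changes the corresponding entry of $c(\sigma)$ and no other. Such moves match the class of spin structures. ∎

### 7.2 When the marking can be forgotten

**Corollary 7.3.** *Fix an integer $d$ with $|d|\ge2$, and consider unoriented, unordered links in $S^3$ with linking matrix $\operatorname{diag}(d,\pm1,\dots,\pm1)$. The following are equivalent.*

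1. *Any two such links with homeomorphic results of surgery are related by stabilizations and band-slides.*
2. *$|d|$ is $2$, $4$, $\ell^k$ or $2\ell^k$, where $\ell$ is an odd prime.*

*Proof.* Two $(d)$-markings of one manifold differ by multiplication by some $u$ with $u^2\equiv1\pmod d$. Reversing the $d$-framed component realizes $u=-1$. Condition (2) says exactly that $\pm1$ are the only solutions, so it implies (1) by Corollary 7.1.

If (2) fails, choose a solution $u\not\equiv\pm1$. Let $Y$ be the lens space given by the $d$-framed unknot, with its marking $\psi$. By Corollary 7.1, the marking $u\psi$ also comes from a link. Every self-homeomorphism of $Y$ acts on $H_1(Y)$ by $\pm1$ [B]. Hence the two links are not related by stabilizations and band-slides. ∎

The case $|d|=\ell^k$ of (1) is due to Fujiwara [F1, F2]. The failure for $d=8$ or $d=15$ shows that condition (1) of Theorem 1.1 cannot be omitted.

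Condition (2) cannot be omitted either. Let $L$ be the split union of a $0$-framed trefoil and $O^{1,0}$, and obtain $L'$ by sliding the unknot over the trefoil. These links have the same linking matrix, and the induced homeomorphism satisfies (1). By (2.1), it interchanges the two characteristic sublinks. The two spin structures have different Rokhlin invariants, because the trefoil has Arf invariant $1$. So no homeomorphism satisfies (2), and $L$ and $L'$ are not stably band-equivalent.
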